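\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Time changes of Brownian motion in its own filtration -- a counterexample and an embedding of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Monroe proved that every semimartingale is, in law, a time change of Brownian motion by randomised stopping times. We show that the randomisation cannot be removed: there is a continuous martingale, with volatility as close to one as we wish, which is not a time change of Brownian motion by stopping times of its own filtration. We also show that such a time change does exist for every L\'evy process with a non-zero Brownian component. This includes Brownian motion with drift, for which Vidmar and Warren ruled out regenerative time changes.

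\medskip
\noindent\textbf{Keywords:} Monroe's theorem; Skorokhod embedding; Brownian filtration; L\'evy processes; skew Brownian motion.\\
\textbf{2020 MSC:} 60G40, 60G44, 60G51, 60J65
\end{abstract}

\section*{Introduction}

An embedding of a process $X$ in a Brownian motion $B$ is an increasing family of stopping times $(T_t)$ such that $(B_{T_t})$ has the law of $X$. Skorokhod's embedding of random walks and the Dambis--Dubins--Schwarz representation of continuous martingales are the two classical cases. Monroe embedded all right-continuous martingales \cite{Monroe72}, and later proved that the processes which can be embedded are exactly the semimartingales \cite{Monroe78}.

In these theorems the $T_t$ are stopping times of a filtration larger than that of $B$. One might hope to remove the extra randomness by discretising time, since a single random variable can be embedded by a stopping time of $B$ alone. This works along each finite grid. But a limit in law of functions of $B$ need not be a function of $B$, and the extra randomness may come back as the mesh goes to zero.

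Zaremba attempted to prove Monroe's results with natural stopping times, but his proof is incorrect, as reported in Ob\l\'oj's survey \cite{Obloj}. Vidmar and Warren \cite{VW} recently returned to the question of which processes can be embedded without extra randomness. To our knowledge, no semimartingale was known to need it, and Brownian motion with drift was not known to do without it. We settle both points.

\paragraph*{A martingale with no natural embedding}

Our first result is that Monroe's theorems fail in the natural filtration, already for a continuous martingale with $1\le d\langle X\rangle_t/dt\le 1+\eta$.

The proof compares two nearly equal copies of $B$, following Tsirelson's method for showing that a filtration is not Brownian \cite{Tsirelson,ES01}. The martingale is built on a Markov chain over finite fields, a variant of Tsirelson's examples of non-standard filtrations as presented and developed by Ceillier and Leuridan \cite{CL}. Non-standardness is not enough for our purpose, because \'Emery and Schachermayer showed that a time change of a Brownian filtration can itself fail to be cosy \cite{ES99}. The two copies run on different clocks, and $X$ need not be a martingale in the time-changed filtration. We get around both difficulties with one estimate: Brownian motion cannot follow, in bounded time, a long zigzag which is announced in advance.

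\paragraph*{L\'evy processes}

Brownian motion with drift can be embedded by running the clock on the zero set of a sticky Brownian motion driven by $B$, see \cite{VW}. This set is not a function of $B$ \cite{Warren}. Vidmar and Warren proved that the obstruction is general among \emph{regenerative} time changes, those for which the pair $(T,B)$ starts afresh at each $T_t$. No L\'evy process with a Brownian component, apart from multiples of Brownian motion, has a regenerative embedding in the natural filtration \cite[Theorem~3.2]{VW}.

Our second result is that all these processes do have an embedding in the natural filtration.

\paragraph*{Moving barriers}

The starting point is the Brownian form of Burke's theorem \cite{HW,OY}. If $W$ is Brownian motion and $E$ is an independent exponential variable with parameter $\rho$, then
\begin{equation}\label{burke}
W_t-2\Big(\sup_{s\le t}\big(W_s+\tfrac{\rho}{2}s\big)-E\Big)^+
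\end{equation}
is Brownian motion with drift $-\rho$. A constant drift can thus be produced by reflection off a barrier which cannot be seen from the path. Such a reflection is obtained by erasing the positive excursions of a skew Brownian motion, and the skew equation, unlike the sticky one, has a strong solution.

To produce jumps we give the barrier a finite width. Erasing the time spent in an interval turns it into a barrier which is crossed at a constant rate in local time, as in the construction of partially reflected Brownian motion in \cite{Forien}. We prove that Burke's property survives these crossings. The resulting small jumps then serve as stakes in a second time change, which turns them into jumps of any prescribed intensity.

Section~\ref{sec:results} states the two theorems and describes the two time changes. The counterexample is given in Section~\ref{sec:counter}. The laws produced by the two time changes are identified in Section~\ref{sec:constructions}, and Section~\ref{sec:levy} combines them to embed L\'evy processes.

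\section{Main results}\label{sec:results}

\subsection{Natural embeddings}

All filtrations are made right-continuous and complete, and $B$ is always a standard Brownian motion started from $0$. A \emph{time change} of a filtration is a non-decreasing, right-continuous family $T=(T_t,t\ge0)$ of almost surely finite stopping times. We write $Y_T$ for the process $(Y_{T_t},t\ge0)$.

\begin{definition}
A c\`adl\`ag process $X$ is \emph{naturally embeddable} if there is a time change $T$ of the filtration generated by $B$ such that $B_T$ has the law of $X$.
\end{definition}

\begin{theorem}\label{thm:counter}
For every $\eta>0$, there is a continuous martingale $X$ with $X_0=0$ and $1\le d\langle X\rangle_t/dt\le1+\eta$ which is not naturally embeddable. It still has no embedding if the filtration of $B$ is enlarged at time $0$ by an independent random variable.
\end{theorem}

No minimality or integrability of the $T_t$ is assumed here. Theorem~\ref{thm:counter} therefore disproves the natural versions of both \cite{Monroe72} and \cite{Monroe78}.

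\begin{theorem}\label{thm:levy}
Let $X$ be a real L\'evy process which has a non-zero Brownian component, or whose paths have finite variation. Then $X$ is naturally embeddable, by a time change with $T_0=0$.
\end{theorem}

\begin{remark}
The finite variation case is elementary. Theorem~\ref{thm:levy} leaves out the L\'evy processes of infinite variation with no Brownian component. Some of them, such as the spectrally positive stable processes of index in $(1,2)$, are naturally embeddable \cite[Example~2.16]{VW}. We do not know whether all are. We also make no claim that our stopping times are minimal.
\end{remark}

\subsection{Two time changes of L\'evy processes}\label{subsec:two}

It is convenient to allow some randomness at time $0$, and to remove it at the very end. If $Y$ is a L\'evy process, let $U$ be an independent uniform variable on $[0,1]$. We write
\[
X\preceq Y
\]
if the filtration generated by $U$ and $Y$, with $U$ known at time $0$, has a time change $T$ such that $T_0=0$ and $Y_T$ has the law of $X$.

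One uniform variable generates countably many independent ones. Also, if $T$ is a time change of $(\G_u)$ and $S$ is a time change of $(\G_{T_t})$, then $T\circ S$ is a time change of $(\G_u)$. Hence $\preceq$ is transitive.

The \emph{exponent} $\psi$ of a L\'evy process $Y$ is defined by $\E[e^{i\xi Y_u}]=e^{u\psi(\xi)}$. For a measure $\mu$ on $(0,1]$ with $\int z^2\mu(dz)<\infty$, we denote by $Y^\mu$ the centred L\'evy process with exponent
\[
\psi_\mu(\xi)=-\frac{\xi^2}{2}+\int\big(e^{i\xi z}-1-i\xi z\big)\mu(dz).
\]
It oscillates and has no negative jumps, so it hits every point almost surely. Note that $Y^0$ is Brownian motion.

\paragraph*{Construction with a moving barrier}

Fix $\rho>0$ and $\theta\in(0,1]$, and let $\mu$ be a finite measure carried by $(0,1-\theta]$, possibly zero. Let $\Lambda$ be its mass and $c=\int z\mu(dz)$. Then $Y=Y^\mu$ is the sum of $W_u-cu$, where $W$ is Brownian motion, and of an independent compound Poisson process. Let $G$ solve
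\[
\tfrac12G''+cG'-\Lambda G=0\ \text{ on }[0,\theta],\qquad G(0)=2,\quad G(\theta)=0.
\]
By the maximum principle, $0\le G\le2$ and $G'(\theta)\le0$. Define a finite measure $\kappa$ on $(0,1]$ by
\begin{equation}\label{kappa}
\int\varphi\,d\kappa=-\tfrac12G'(\theta)\varphi(\theta)+\int_0^\theta G(y)\int\varphi(y+z)\mu(dz)\,dy.
\end{equation}
Let $|\kappa|$ be its mass, and set $a=\rho/2+|\kappa|$.

Consider the equation
\[
dZ_u=\ind{Z_u>0}(dW_u-c\,du)+2\,\ind{Z_u\le0}(dW_u+a\,du).
\]
Its coefficients are bounded, and its diffusion coefficient is of bounded variation and bounded away from zero. Under these conditions weak solutions exist and pathwise uniqueness holds \cite{Nakao}, so the solution is strong. Set $R=Z^+-Z^-/2$. By Tanaka's formula,
\begin{equation}\label{skew}
\begin{aligned}
dR^+_u&=\ind{R_u>0}(dW_u-c\,du)+2\,dL_u,\\
dR^-_u&=-\ind{R_u\le0}(dW_u+a\,du)+dL_u,
\end{aligned}
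\end{equation}
where $L$ is one quarter of the local time of $Z$ at $0$.

Let $E_0,E_1,\dots$ be independent exponential variables with parameter $\rho$, independent of $Y$. We start $R$ from $-E_0$. We \emph{reset} it whenever it reaches $\theta$, and whenever $Y$ jumps while $R>0$. The $j$-th reset sends $R$ to $-E_j$, and $R$ follows \eqref{skew} between resets. Finally, let
\[
A_u=\int_0^u\ind{R_v\le0}dv,\qquad S_t=\inf\{u:A_u>t\}.
\]
The barrier is the interval of length $\theta$ whose lower end is $Y-R$, and $S$ erases the time that $Y$ spends inside it.

\begin{proposition}\label{prop:barrier}
The family $S$ is a time change with $S_0=0$, and $Y_S$ has the law of $Y^{\mu+\rho\kappa}$. In particular $Y^{\mu+\rho\kappa}\preceq Y^\mu$. Moreover,
\begin{equation}\label{mass}
\int z\,\kappa(dz)=1,\qquad\int_{z>\theta}z\,\kappa(dz)\le2\theta(\theta\Lambda+c),
\end{equation}
and for fixed $\mu$, $\rho$ and $t$, we have $S_t\to t$ in probability as $\theta\downarrow0$.
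\end{proposition}

This is proved in Subsection~\ref{subsec:barrier}. When $\mu=0$ we have $\kappa=\delta_\theta/\theta$. If in addition we drop the resets and take $a=\rho/2$, then $Y_S$ is of the form \eqref{burke}.

\paragraph*{Construction with gambles}

Let $(\Gamma,\pi)$ be a $\sigma$-finite standard Borel space of \emph{types}. Each type $e$ is measurably assigned a \emph{stake} $z(e)\in[0,1]$ and a \emph{target} $C(e)\subset\R$ made of one or two points. We assume that $\int z^2d\pi<\infty$.

Let $(u_i,e_i)$ be the points of a Poisson process on $\R_+\times\Gamma$ with intensity $du\,\pi(de)$. We call them \emph{gambles}. Let $Y$ be the sum of an independent Brownian motion $W$ and of the compensated jumps $z(e_i)$ at the times $u_i$. Then $Y$ has the law of $Y^\mu$, where $\mu$ is the image under $z$ of the restriction of $\pi$ to $\{z>0\}$. Set
\[
H_i=\inf\{v\ge0:Y_{u_i+v}-Y_{u_i-}\in C(e_i)\},\qquad\Delta_i=Y_{u_i+H_i}-Y_{u_i-},
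\]
and $J_i=(u_i,u_i+H_i]$. For a gamble of type $e$, the pair $(H_i,\Delta_i)$ is distributed as
\[
H(e)=\inf\{v\ge0:z(e)+Y_v\in C(e)\},\qquad\Delta(e)=z(e)+Y_{H(e)}.
\]
We \emph{accept} the gamble $j$ unless $u_j\in J_i$ for some accepted gamble $i$, and we erase the intervals of the accepted gambles.

\begin{proposition}\label{prop:gambles}
Suppose that
\begin{equation}\label{duration}
\int\E[H(e)\wedge1]\,\pi(de)<\infty.
\end{equation}
Then this rule determines the accepted gambles, and erasing their intervals yields a L\'evy process $X\preceq Y^\mu$. For any sets $\Gamma_k\uparrow\Gamma$ of finite measure, the exponent of $X$ is
\begin{equation}\label{exponent}
-\frac{\xi^2}{2}+\lim_{k\to\infty}\int_{\Gamma_k}\Big(\E\big[e^{i\xi\Delta(e)}\big]-1-i\xi z(e)\Big)\pi(de).
\end{equation}
\end{proposition}

This is proved in Subsection~\ref{subsec:gambles}.

\section{A martingale with no natural embedding}\label{sec:counter}

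\subsection{Definition of the martingale}

For $n\ge0$, let $k_n=2^n$ and let $\K_n$ be the field with $2^{k_n}$ elements. We identify $\K_n$ with $\{-1,1\}^{k_n}$ by an arbitrary bijection. Let $\mathcal P_n$ be the set of polynomials of degree at most $3$ with coefficients in $\K_n$. For $n\ge1$, the sets $\K_n^2$ and $\mathcal P_{n-1}$ both have $2^{2k_n}$ elements, and we fix a bijection $\iota_n:\K_n^2\to\mathcal P_{n-1}$.

For $n\ge1$, call $[\frac1{n+1},\frac1n]$ the $n$-th \emph{block}, and cut it into $k_n$ intervals of equal length. The signs of the increments of a path over these intervals form an element $\varepsilon_n$ of $\K_n$.

We construct a Brownian motion $W$ and random polynomials $f_n\in\mathcal P_n$ such that, with $\varepsilon_n$ the signs of $W$,
\begin{equation}\label{chain}
f_{n-1}=\iota_n\big(\varepsilon_n,f_n(\varepsilon_n)\big),\qquad n\ge1.
\end{equation}
Given $N$, take $f_N$ uniform and independent of the increments of $W$ after time $\frac1{N+1}$, and define $f_{N-1},\dots,f_0$ by \eqref{chain}. The pair $(\varepsilon_N,f_N(\varepsilon_N))$ is uniform on $\K_N^2$. Hence $f_{N-1}$ is uniform, and it is independent of the increments after time $\frac1N$. These laws are therefore consistent in $N$, and Kolmogorov's theorem provides the whole sequence. By construction, $W$ is a Brownian motion in the filtration generated by $W$ and by the $f_n$, where $f_n$ is revealed at time $\frac1{n+1}$.

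Choose injective maps $s_n:\mathcal P_n\to[1,\sqrt{1+\eta}\,]$. Let $\sigma_t=s_n(f_n)$ for $\frac1{n+1}<t\le\frac1n$, let $\sigma_t=1$ for $t>1$, and set
\[
X_t=\int_0^t\sigma_s\,dW_s.
\]
This continuous martingale has the same signs $\varepsilon_n$ as $W$. Its quadratic variation on block $n+1$ determines $f_{n+1}$, which together with $\varepsilon_{n+1}$ determines $f_n$. So $f_n$ is a measurable function of the path of $X$ up to time $\frac1{n+1}$, the \emph{start} of block $n$. We use these functions to define $f_n$ for any process with the law of $X$. Then \eqref{chain} holds almost surely for that process.

\subsection{Coupling two embeddings}

The argument rests on two lemmas, which are proved in Subsection~\ref{subsec:guess}. The first says that the signs of a block cannot be guessed at its start. For $K>0$, set
\[
\delta_n(K)=\big(5+4Kn(n+1)\big)2^{-n}.
\]

\begin{lemma}\label{lemma:guess}
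Let $B$ be a Brownian motion in a filtration $(\Hh_u)$, and let $T$ be a time change of $(\Hh_u)$ such that $B_T$ has the law of $X$. Let $\varepsilon_n$ be the signs of $B_T$. For every $\Hh_{T_{1/(n+1)}}$-measurable variable $y$ with values in $\K_n$,
\[
\p(\varepsilon_n=y,\ T_1\le K)\le\delta_n(K).
\]
\end{lemma}

The second is a standard consequence of Lusin's theorem.

\begin{lemma}\label{lemma:lusin}
Suppose that $V_k\to V$ in probability in a Polish space, and that each $V_k$ has the law of $V$. Then $F(V_k)\to F(V)$ in probability for every measurable real function $F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $U$ is independent of $B$, that $T$ is a time change of the filtration generated by $U$ and $B$, and that $B_T$ has the law of $X$. Since $B_{T_0}=0$, we may replace $B$ by $B_{T_0+\cdot}$, $T$ by $T-T_0$, and $U$ by $(U,T_0,B_{\cdot\wedge T_0})$. By the strong Markov property, we may thus assume that $T_0=0$, with $U$ taking values in a Polish space.

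Let $\tilde B$ be a Brownian motion independent of $(U,B)$. For $\alpha>0$, resample the start of $B$ by setting
\[
B'_u=\tilde B_{u\wedge\alpha}+B_u-B_{u\wedge\alpha}.
\]
Let $T'$ be the same function of $(U,B')$ as $T$ is of $(U,B)$. Write $f_n,\varepsilon_n$ for the variables attached to $B_T$, and $f'_n,\varepsilon'_n$ for those attached to $B'_{T'}$. In the filtration $(\Hh_u)$ generated by $U$, $B$ and $\tilde B$, both $B$ and $B'$ are Brownian motions and both $T$ and $T'$ are time changes. Let $\Omega_K=\{T_1\le K,\ T'_1\le K\}$.

We first show that the two chains are unlikely to merge:
\begin{equation}\label{merge}
\p\big(f_n\ne f'_n,\ f_{n-1}=f'_{n-1},\ \Omega_K\big)\le6\,\delta_n(K).
\end{equation}
On this event, \eqref{chain} shows that $\varepsilon_n=\varepsilon'_n$, and that their common value is a root of the non-zero polynomial $f_n-f'_n$. There are at most three roots. On the event $\{T'_{1/(n+1)}\le T_{1/(n+1)}\}$, both polynomials are known at time $T_{1/(n+1)}$. The roots can then be listed as three $\Hh_{T_{1/(n+1)}}$-measurable variables, and Lemma~\ref{lemma:guess} bounds the corresponding probability by $3\delta_n(K)$. On the complementary event we exchange the two copies. This proves \eqref{merge}.

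Next we show that the two chains are unlikely to agree near time $0$:
\begin{equation}\label{start}
\p\big(f_{N-1}=f'_{N-1},\ \Omega_K\big)\le\delta_N(K)+\p(T'_{1/N}\ge\alpha).
\end{equation}
Indeed, $f_{N-1}=f'_{N-1}$ implies $\varepsilon_N=\varepsilon'_N$. Let $y=\varepsilon'_N$ if $T'_{1/N}<\alpha$, and $y=0$ otherwise. Then $y$ is a function of $(U,\tilde B)$. Applying Lemma~\ref{lemma:guess} in the filtration of $B$ enlarged at time $0$ by $(U,\tilde B)$ gives \eqref{start}.

We now choose the parameters, in the following order.
\begin{enumerate}
\item Take $K$ with $\p(T_1>K)\le\frac1{10}$. Then $\p(\Omega_K^c)\le\frac15$ for every $\alpha$.
\item Take $m$ with $6\sum_{n>m}\delta_n(K)\le\frac15$.
\item Take $\alpha$ with $\p(f_m\ne f'_m)\le\frac15$. This is possible by Lemma~\ref{lemma:lusin}, since $B'\to B$ uniformly as $\alpha\downarrow0$ and $\mathcal P_m$ is finite.
\item Take $N>m$ such that the right-hand side of \eqref{start} is at most $\frac15$. This is possible since $T'_{1/N}\downarrow0$.
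\end{enumerate}
If $f_m=f'_m$, then either $f_{N-1}=f'_{N-1}$, or there is $n$ with $m<n<N$ such that $f_n\ne f'_n$ and $f_{n-1}=f'_{n-1}$. Adding the four bounds gives $1\le\frac45$, a contradiction.
\end{proof}

\subsection{Guessing the signs}\label{subsec:guess}

\begin{proof}[Proof of Lemma~\ref{lemma:guess}]
Let $t_0<\dots<t_{k_n}$ be the subdivision of block $n$, and set
\[
V=\sum_{j=1}^{k_n}\big|B_{T_{t_j}}-B_{T_{t_{j-1}}}\big|,\qquad v=\frac12\sqrt{\frac{k_n}{n(n+1)}}.
\]
Since $\sigma\ge1$, Chebyshev's inequality gives
\[
\p(V<v)\le\p\Big(\sum_{j=1}^{k_n}|N_j|<\frac{k_n}2\Big)\le\frac{1-2/\pi}{k_n(\sqrt{2/\pi}-1/2)^2}\le\frac5{k_n},
\]
where the $N_j$ are independent standard Gaussian variables.

View $y$ as a vector of signs $(y_j)$. The process $h=\sum_jy_j\mathbf 1_{(T_{t_{j-1}},T_{t_j}]}$ is predictable, and $|h|\le1$. On the event $\{\varepsilon_n=y,\ T_1\le K\}$ we have $V=\int_0^Kh_u\,dB_u$. This integral has second moment at most $K$. The probability of the event is therefore at most $5/k_n+K/v^2=\delta_n(K)$.
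\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:lusin}]
Given $\epsilon>0$, the theorems of Lusin and Tietze provide a continuous $F'$ with $\p(F(V)\ne F'(V))\le\epsilon$. The same bound holds for each $V_k$, and $F'(V_k)\to F'(V)$ in probability.
\end{proof}

\section{Laws of the time-changed processes}\label{sec:constructions}

\subsection{Construction with a moving barrier}\label{subsec:barrier}

The measure $\kappa$ enters through the following identity.

\begin{lemma}\label{lemma:green}
Let $\varphi$ be continuous on $[0,1]$, and let $v\in C^2([0,\theta])$ satisfy
\begin{equation}\label{ode}
\tfrac12v''(y)-cv'(y)+\int\big(\varphi(y+z)-v(y)\big)\mu(dz)=0,\qquad v(\theta)=\varphi(\theta).
\end{equation}
Then $v'(0)=\int(\varphi(z)-v(0))\,\kappa(dz)$.
\end{lemma}

\begin{proof}
Multiply \eqref{ode} by $G$ and integrate by parts over $[0,\theta]$. The equation for $G$ gives
\[
v'(0)=\int\varphi\,d\kappa+\big(\tfrac12G'(0)+2c\big)v(0).
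\]
The case $v=\varphi=1$ shows that $\frac12G'(0)+2c=-|\kappa|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Taking $v(y)=\varphi(y)=y$ in Lemma~\ref{lemma:green} gives the first part of \eqref{mass}. The second part follows from \eqref{kappa} and $G\le2$.

Since $a>0$, the diffusion $Z$ reaches $\theta$ almost surely. The resets thus cut time into finite, independent and identically distributed cycles, each of which increases $A$ by a positive amount. Hence the resets do not accumulate and $A_\infty=\infty$, so $S$ is a time change. As $R_0<0$, we have $S_0=0$. By right-continuity, $R_{S_t}\le0$ for all $t$. Set
\[
X_t=Y_{S_t},\qquad Q_t=-R_{S_t}.
\]
We shall see that $Q_t$ is exponential with parameter $\rho$ and independent of the past of $X$. We work in the filtration $(\G_u)$ generated by $(Y,R)$, in which $E_j$ is revealed at the $j$-th reset.

Fix $\xi\in\R$, $\lambda>0$ and a complex number $s$ with $\operatorname{Re}s>0$. Put $m=\E[e^{-sE_0}]=\rho/(\rho+s)$. Let $v$ be the solution of \eqref{ode} with $\varphi(z)=me^{i\xi z}$ and $v(0)=1$, and define
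\[
f(r)=\begin{cases}e^{sr}&\text{if }r\le0,\\ e^{-i\xi r}v(r)&\text{if }0\le r\le\theta,\end{cases}
\qquad M_u=e^{i\xi Y_u-\lambda A_u}f(R_u).
\]
The process $M$ is bounded and tends to $0$. We apply It\^o's formula to it, using \eqref{skew} and $f(R)=f(R^+)+f(-R^-)-1$. There are three contributions.

While $R>0$, both $A$ and $Y-R$ are constant and $M=e^{i\xi(Y-R)-\lambda A}v(R)$. By \eqref{ode}, the drift of $M$ cancels the compensator of the resets caused by jumps of $Y$. The resets at $\theta$ have conditional mean zero because $f(\theta)=m$.

While $R\le0$, the drift and the compensator of the jumps add up to $(q(s)-\lambda)M_u\,du$, where
\[
q(s)=\psi_\mu(\xi)+\tfrac12s^2+(i\xi+a)s.
\]

The term in $dL$ is $(2f'(0+)-f'(0-))\,e^{i\xi Y-\lambda A}dL$. Write $\hat\kappa=\int e^{i\xi z}\kappa(dz)$. By Lemma~\ref{lemma:green},
\[
2f'(0+)-f'(0-)=2m\hat\kappa-(s+2i\xi+2|\kappa|).
\]
Set $\psi=\psi_{\mu+\rho\kappa}(\xi)$, which equals $\psi_\mu(\xi)+\rho(\hat\kappa-|\kappa|-i\xi)$ by \eqref{mass}. The choice $a=\rho/2+|\kappa|$ gives
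\[
q(s)-\psi=\tfrac12(\rho+s)(s+2i\xi+2|\kappa|)-\rho\hat\kappa.
\]
Comparing the last two displays, we find that
\begin{equation}\label{ito}
M_u-(q(s)-\lambda)\int_0^uM\,dA+\frac{2(q(s)-\psi)}{\rho+s}\int_0^ue^{i\xi Y-\lambda A}dL
\end{equation}
is a local martingale.

The first two terms of \eqref{ito} are bounded. For $\xi=0$ and $s=1$, the coefficient of the third is positive, so localisation gives $\E\int_0^\infty e^{-\lambda A}dL<\infty$. It follows that \eqref{ito} is a uniformly integrable martingale for all $\xi$ and $s$.

Now let $t_0\ge0$, and let $\Phi$ be a bounded $\G_{S_{t_0}}$-measurable variable such that
\begin{equation}\label{hidden}
\E\big[\Phi e^{-sQ_{t_0}}\big]=\E[\Phi]\,\frac{\rho}{\rho+s}\qquad\text{whenever }\operatorname{Re}s>0.
\end{equation}
Define
\begin{align*}
F(s)&=\int_0^\infty e^{-\lambda t}\,\E\big[\Phi e^{i\xi(X_{t_0+t}-X_{t_0})-sQ_{t_0+t}}\big]dt,\\
\ell&=\E\Big[\Phi\int_{S_{t_0}}^\infty e^{i\xi(Y_u-X_{t_0})-\lambda(A_u-t_0)}dL_u\Big],
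\end{align*}
and note that $\ell$ does not depend on $s$. Multiply the increment of \eqref{ito} between $S_{t_0}$ and $\infty$ by $\Phi e^{-i\xi X_{t_0}+\lambda t_0}$, and take expectations. This yields
\[
(\lambda-q(s))(\rho+s)F(s)=\rho\,\E[\Phi]-2(q(s)-\psi)\ell.
\]
For large $\lambda$, the quadratic equation $q(s)=\lambda$ has a root with positive real part. At that root we obtain $\rho\,\E[\Phi]=2(\lambda-\psi)\ell$. The right-hand side is therefore equal to $2(\lambda-q(s))\ell$ for every $s$. As $F$ is continuous,
\[
F(s)=\frac{2\ell}{\rho+s}=\frac{\E[\Phi]}{\lambda-\psi}\,\frac{\rho}{\rho+s}.
\]
Inverting the Laplace transform in $\lambda$ and using right-continuity in $t$, we get
\[
\E\big[\Phi e^{i\xi(X_{t_0+t}-X_{t_0})}e^{-sQ_{t_0+t}}\big]=\E[\Phi]\,e^{t\psi}\frac{\rho}{\rho+s}.
\]
Letting $s\downarrow0$, we see that $\Phi e^{i\xi(X_{t_0+t}-X_{t_0})}$ has mean $\E[\Phi]e^{t\psi}$, and that it satisfies \eqref{hidden} at time $t_0+t$. Since \eqref{hidden} holds for $t_0=0$ and $\Phi=1$, induction shows that $X$ has the finite-dimensional distributions of $Y^{\mu+\rho\kappa}$. It also shows that $\E[Q_t]=1/\rho$.

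It remains to bound $S_t-t$. Let $K$ be the number of resets up to time $S_t$. The second line of \eqref{skew} gives
\[
\sum_{j=0}^KE_j\le Q_t+\int_0^{S_t}\ind{R_u\le0}dW_u+at.
\]
The stochastic integral has bracket $t$, so it is centred. The event $\{K\ge j\}$ is independent of $E_j$. Taking expectations, we obtain $\E[K]\le\rho at$.

Next, $(R^+)^2$ starts from $0$ and stays below $\theta^2$. It drops by at most $\theta^2$ at each reset, and between resets its drift is $(1-2cR)\ind{R>0}$. Hence, when $2c\theta<1$,
\[
(1-2c\theta)\,\E[S_t-t]\le\theta^2(1+\rho at).
\]
By \eqref{kappa} and \eqref{mass}, $|\kappa|\le1/\theta+2\theta\Lambda$. The right-hand side therefore tends to $0$ with $\theta$.
\end{proof}

\subsection{Construction with gambles}\label{subsec:gambles}

The times $u_i$ may be dense, so we must first check that the acceptance rule makes sense. For this we use the clan of ancestors argument from the theory of loss networks \cite{FFG}.

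\begin{proof}[Proof of Proposition~\ref{prop:gambles}]
Let $(\G_u)$ be the filtration generated by $W$ and the gambles, which we enumerate by stopping times. Starting from $Y$ and $U$, we can produce the gambles in an adapted way. We draw a type for each jump of $Y$ according to its conditional law given the size of the jump, and we add an independent Poisson process of gambles with zero stake. It is thus enough to construct a time change of $(\G_u)$.

A \emph{chain of length $k$ ending at $u$} is a sequence of gambles $i_1,\dots,i_k$ such that $u_{i_{j+1}}\in J_{i_j}$ for $j<k$, and $u\in J_{i_k}$. Let $h(r)=\int\p(H(e)\ge r)\,\pi(de)$. Once the times and types are fixed, the $k$ conditions depend on increments of $Y$ over disjoint intervals. By the Mecke formula, the expected number of such chains is
\[
\int_{0<v_1<\dots<v_k<u}h(v_2-v_1)\cdots h(u-v_k)\,dv_1\cdots dv_k\le e^{\lambda u}\Big(\int_0^\infty e^{-\lambda r}h(r)\,dr\Big)^k
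\]
for every $\lambda>0$. By \eqref{duration} and dominated convergence, the last integral is less than $1$ for large $\lambda$. So for each $u$, almost surely, only finitely many chains end at $u$.

The set of times at which infinitely many chains end is predictable and has Lebesgue measure zero. By the compensation formula, it almost surely contains no $u_j$. The rule thus decides whether $j$ is accepted by a finite recursion, which uses only information available at time $u_j$.

The accepted intervals are disjoint. Let $I$ be the indicator of the complement of their union. Then $I$ is predictable, and $j$ is accepted exactly when $I_{u_j}=1$. Set
\[
A_u=\int_0^uI_v\,dv,\qquad T_t=\inf\{u:A_u>t\},\qquad X=Y_T.
\]
The case $k=1$ above gives $\E[u-A_u]\le u\int_0^uh$. Hence $\p(A_u=0)\le\int_0^uh$, which tends to $0$ with $u$, and so $T_0=0$. By the strong Markov property and the compensation formula,
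\[
\E\Big[\sum_iI_{u_i}\ind{A_{u_i}\le t}(H_i\wedge1)\Big]\le t\int\E[H(e)\wedge1]\,\pi(de)<\infty.
\]
Each $H_i$ is finite. On the event $\{A_\infty\le t\}$, the accepted intervals and their complement would thus both have finite length. Therefore $A_\infty=\infty$, and $T$ is a time change.

We now pass to the filtration $(\G_{T_t})$. By the Dambis--Dubins--Schwarz theorem, $W'_t=\int_0^{T_t}I\,dW$ is a Brownian motion in this filtration. Consider the points $(A_{u_i},e_i,\Delta_i)$, for accepted $i$. They form an adapted point process, since $A_{u_i}\le t$ implies $u_i+H_i\le T_t$.

For $s<t$ and $\Phi$ bounded and $\G_{T_s}$-measurable, the process $\Phi I\mathbf 1_{(T_s,T_t]}$ is predictable and has integral $\Phi\,(t-s)$. The strong Markov property and the compensation formula then show that our point process has compensator
\[
dt\,\pi(de)\,\p(\Delta(e)\in dx).
\]
No two of its points have the same time coordinate, since $I$ has zero integral over each stochastic interval $(u_i,T_{A_{u_i}}]$. A point process with a deterministic compensator, continuous in time, is a Poisson process, independent of any Brownian motion of the same filtration \cite[Theorem~II.6.3]{IW}.

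Let $D_k$ be the union of the accepted intervals with type in $\Gamma_k$. Below, sums run over the accepted $i$ with $e_i\in\Gamma_k$ and $A_{u_i}\le t$. We have
\begin{align*}
\int_0^{T_t}\mathbf 1_{D_k}\,dY&=\sum\big(\Delta_i-z(e_i)\big),\\
\int_0^{T_t}I\,dY&=W'_t+\sum z(e_i)-t\int_{\Gamma_k}z\,d\pi+r_k,
\end{align*}
where $\E[r_k^2]=t\int_{\Gamma\setminus\Gamma_k}z^2d\pi\to0$. Since $I+\mathbf 1_{D_k}\uparrow1$, dominated convergence for stochastic integrals gives
\[
X_t=\lim_{k\to\infty}\Big(W'_t+\sum\Delta_i-t\int_{\Gamma_k}z\,d\pi\Big)\quad\text{in probability}.
\]
The processes on the right are L\'evy processes, whose exponents are the terms of the sequence in \eqref{exponent}. The result follows.
\end{proof}

\section{Embedding of L\'evy processes}\label{sec:levy}

We deduce Theorem~\ref{thm:levy} from the two constructions and from four lemmas. The first removes the initial randomness.

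\begin{lemma}\label{lemma:remove}
If a L\'evy process $X$ satisfies $X\preceq B$, then it is naturally embeddable by a time change with $T_0=0$.
\end{lemma}

The second allows us to add or delete jumps at a finite rate.

\begin{lemma}\label{lemma:finite}
Let $X\preceq B$ be a L\'evy process with exponent $\psi$ and L\'evy measure $\nu$. Let $\beta$ be a finite signed measure on $\R\setminus\{0\}$ with $\nu+\beta\ge0$. Then the L\'evy process $X'$ with exponent $\psi(\xi)+\int(e^{i\xi x}-1)\beta(dx)$ satisfies $X'\preceq B$.
\end{lemma}

The third provides an infinite supply of stakes which are as small as we like.

\begin{lemma}\label{lemma:stakes}
Let $(b_k,k\ge1)$ be a decreasing sequence of positive numbers. There is a measure $\mu$ on $(0,1]$ with $\int z^2\mu(dz)<\infty$ such that $Y^\mu\preceq B$ and
\[
\int z\,\mu(dz)=\infty,\qquad\int_{z>b_k}z\,\mu(dz)\le k\quad\text{for all }k\ge1.
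\]
\end{lemma}

The fourth controls the duration and the outcome of a gamble.

\begin{lemma}\label{lemma:hitting}
Let $Y=Y^\mu$. There is a constant $C_\mu$ with the following properties.
\begin{enumerate}
\item[(i)] A gamble with stake $0$ and target $\{x\}$ satisfies $\E[H\wedge1]\le C_\mu|x|$.
\item[(ii)] For a gamble with stake $y>0$ and target $\{0,x\}$, where $x>0$, there is $w\in[0,1]$ such that
\[
\p(\Delta=x)=\frac yx(1-w),\qquad\E[H\wedge1]\le y\,(2x+C_\mu w).
\]
If $y<x$, then $w\le2\int(z\wedge x)\,z\,\mu(dz)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
By Lemma~\ref{lemma:remove}, it is enough to show that $X\preceq B$.

Suppose first that $X$ has finite variation, and use $U$ to draw its whole path. For $t\in2^{-n}\mathbb N$, let $T^n_t$ be the first time by which $B$ has visited $X_{2^{-n}},X_{2\cdot2^{-n}},\dots,X_t$ in this order. It is non-decreasing in $n$. Given $X$, it is distributed as the hitting time of a level which is at most the variation of $X$ on $[0,t]$. Its limit $T^\infty_t$ is therefore finite, tends to $0$ as $t\downarrow0$, and satisfies $B_{T^\infty_t}=X_t$. Taking right limits along dyadic times gives the required time change.

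Suppose now that $X$ has a Brownian component. By a linear change of time, we may assume that its variance is $1$. By Lemma~\ref{lemma:finite}, we may assume that the L\'evy measure $\nu$ is carried by $[-1,1]$. We may also replace $X$ by $-X$. Let $m_+=\int_{x>0}x\,\nu(dx)$ and $m_-=\int_{x<0}|x|\,\nu(dx)$.

\medskip
\noindent\emph{Case 1: $m_+$ and $m_-$ are finite.} The exponent of $X$ is
\[
-\frac{\xi^2}2-i\xi\rho+\int(e^{i\xi x}-1)\nu(dx),
\]
and we may assume that $\rho\ge0$. If $\rho>0$, Proposition~\ref{prop:barrier} with $\mu=0$ and $\theta=1$ gives $Y^{\rho\delta_1}\preceq B$. This relation is trivial if $\rho=0$. Take one type of gamble with intensity $\rho$, stake $1$ and target $\{0\}$. Add types $x$ with intensity $\nu(dx)$, stake $0$ and target $\{x\}$. Condition \eqref{duration} holds by Lemma~\ref{lemma:hitting}(i), and \eqref{exponent} is the exponent of $X$. Hence $X\preceq Y^{\rho\delta_1}\preceq B$.

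\medskip
In the remaining cases we may assume that $m_+=\infty$. Then $\int x\,\beta(dx)$ takes all real values as $\beta$ ranges over the finite signed measures on $(0,1]$ with $\nu+\beta\ge0$. Using Lemma~\ref{lemma:finite} with such a $\beta$, and renaming the L\'evy measure, we can remove the linear term of the exponent. We may thus assume that the exponent is
\begin{equation}\label{reduced}
-\frac{\xi^2}2+\int_{x>0}(e^{i\xi x}-1-i\xi x)\nu(dx)+\int_{x<0}\big(e^{i\xi x}-1-i\xi x\ind{m_-=\infty}\big)\nu(dx).
\end{equation}
Let $x_+:(0,\infty)\to(0,1]$ be a non-increasing function which maps Lebesgue measure to the measure $x\,\nu(dx)$ on $(0,1]$. Then $\int_0^\infty x_+(r)\,dr=\int_{x>0}x^2\nu(dx)<\infty$.

\medskip
\noindent\emph{Case 2: $m_+=m_-=\infty$.} Define $x_-$ in the same way from the absolute values of the negative jumps. Take types $r>0$ with stake $0$, target $\{-x_-(r),x_+(r)\}$ and intensity
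\[
\Big(\frac1{x_+(r)}+\frac1{x_-(r)}\Big)dr.
\]
Here $Y$ is Brownian motion. So $\E[H(r)]=x_+(r)x_-(r)$, and the integral in \eqref{duration} is at most $\int(x_++x_-)\,dr<\infty$. The outcome $\pm x_\pm(r)$ occurs with intensity $dr/x_\pm(r)$. With $\Gamma_k=(0,k]$, the integral in \eqref{exponent} is
\[
\int_0^k\Big(\frac{e^{i\xi x_+}-1-i\xi x_+}{x_+}+\frac{e^{-i\xi x_-}-1+i\xi x_-}{x_-}\Big)dr.
\]
Letting $k\to\infty$, we obtain \eqref{reduced}.

\medskip
\noindent\emph{Case 3: $m_+=\infty$ and $m_-<\infty$.} Let $g(b)=\int_0^\infty(b\wedge x_+(r))\,dr$. This function is bounded and non-decreasing, and it tends to $0$ as $b\downarrow0$. Choose a decreasing positive sequence with $b_k<x_+(k+1)$ and $g(b_k)\le2^{-k}$, and let $\mu$ be given by Lemma~\ref{lemma:stakes}.

Let $z:(0,\infty)\to(0,1]$ be a non-increasing function which maps Lebesgue measure to $y\,\mu(dy)$. Then $z(r)\le b_k$ for $r>k$. Consequently
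\[
z(r)<x_+(r)\ \text{ for }r>1,\qquad\int_0^\infty g(z(r))\,dr<\infty.
\]
We use three families of gambles.

The first has types $r>0$, with intensity $dr/z(r)$, stake $z(r)$ and target $\{0,x_+(r)\}$. These stakes are the jumps of $Y^\mu$. Let $w(r)$ be the number given by Lemma~\ref{lemma:hitting}(ii). By Fubini's theorem,
\[
\int_0^\infty w(r)\,dr\le1+2\int_1^\infty\!\!\int_0^\infty\big(z(r')\wedge x_+(r)\big)dr'\,dr\le1+2\int_0^\infty g(z(r'))\,dr'<\infty.
\]
This family produces the outcome $x_+(r)$ with intensity $(1-w(r))\,dr/x_+(r)$.

The second family makes up for the missing intensity. It has types $r>0$, with intensity $w(r)\,dr/x_+(r)$, stake $0$ and target $\{x_+(r)\}$.

The third family has types $x<0$, with intensity $\nu(dx)$, stake $0$ and target $\{x\}$.

By Lemma~\ref{lemma:hitting}, the integral in \eqref{duration} is at most
\[
\int_0^\infty\big(2x_+(r)+2C_\mu w(r)\big)dr+C_\mu m_-<\infty.
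\]
The types $r\le k$ of the first two families contribute
\[
\int_0^k\frac{e^{i\xi x_+(r)}-1-i\xi x_+(r)}{x_+(r)}\,dr
\]
to \eqref{exponent}. The third family contributes $\int_{x<0}(e^{i\xi x}-1)\nu(dx)$ in the limit. We again obtain \eqref{reduced}, so $X\preceq Y^\mu\preceq B$.
\end{proof}

The four lemmas are proved in the next four subsections.

\subsection{Removing the initial randomness}

A uniform variable can be read from a short loop of $B$, which is then erased. To keep $T_0=0$ we must do this infinitely often near time $0$. We make the recursion converge by choosing the time scales very far apart, as in Vershik's lacunary isomorphism theorem (see \cite{ES01}).

\begin{proof}[Proof of Lemma~\ref{lemma:remove}]
Let $T=T(U,B)$ realise $X\preceq B$. For a finite stopping time $\tau$, write $\Theta_\tau B=B_{\tau+\cdot}-B_\tau$. For $d>0$, let $\zeta_d$ be the first zero of $B$ after time $d$. Let $U_d$ be the image of $B_d/\sqrt d$ under the standard normal distribution function, and set
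\[
T^d_t=\zeta_d+T_t(U_d,\Theta_{\zeta_d}B).
\]
By the strong Markov property, $T^d$ is a time change of the filtration of $B$, and $B_{T^d}$ has the law of $X$. Since $T_0=0$, we have $T^d_d\to0$ in probability as $d\downarrow0$.

We choose numbers $0<d_k\le2^{-k}$, $k\ge1$, inductively, and write $D_k=T^{d_k}_{d_k}$. For $0\le k\le m$, define stopping times by
\[
\tau^m_m=0,\qquad\tau^m_{k-1}=\tau^m_k+D_k(\Theta_{\tau^m_k}B).
\]
Then, for $k\le m$,
\[
\tau^{m+1}_k=D_{m+1}+\tau^m_k(\Theta_{D_{m+1}}B).
\]
As $d_{m+1}\downarrow0$, the Brownian motion $\Theta_{D_{m+1}}B$ converges to $B$ in probability, locally uniformly. By Lemma~\ref{lemma:lusin}, we can choose $d_{m+1}$ so that
\[
\p\Big(\max_{k\le m}|\tau^{m+1}_k-\tau^m_k|>2^{-m}\Big)\le2^{-m}.
\]
By the Borel--Cantelli lemma, $\tau^m_k$ converges almost surely to a stopping time $\tau_k$ as $m\to\infty$, and $\tau_k\le2^{1-k}$ for all large $k$. A second use of Lemma~\ref{lemma:lusin} gives
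\[
\tau_{k-1}=\tau_k+D_k(\Theta_{\tau_k}B).
\]

Let $t_k=\sum_{j>k}d_j$ for $k\ge0$, and put $t_{-1}=\infty$ and $d_0=1$. Define $\tilde T_0=0$ and
\[
\tilde T_t=\tau_k+T^{d_k}_{t-t_k}(\Theta_{\tau_k}B)\qquad\text{for }t_k\le t<t_{k-1},\quad k\ge0.
\]
This is a time change of the filtration of $B$. By the strong Markov property at $\tau_k,\dots,\tau_0$, the process $(B_{\tilde T_{t_k+t}}-B_{\tau_k},\,t\ge0)$ is a concatenation of independent pieces of $X$ of deterministic lengths, so it has the law of $X$. Letting $k\to\infty$ shows that $B_{\tilde T}$ has the law of $X$.
\end{proof}

\subsection{Changing finitely many jumps}

\begin{proof}[Proof of Lemma~\ref{lemma:finite}]
We may assume that $\beta\ne0$. Write $X=B_T$ and note that $\beta^-\le\nu$. Using further independent uniform variables, mark each jump of $X$ of size $x$ with probability $\frac{d\beta^-}{d\nu}(x)$. Draw also an independent compound Poisson process with L\'evy measure $\beta^+$. Deleting the marked jumps and adding the new ones gives a copy of $X'$.

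Let $\zeta$ be the first time at which a jump is deleted or added. Then $X'=X$ before $\zeta$, and $X'_\zeta$ is known at the stopping time $T_\zeta$. Put $T'_t=T_t$ for $t<\zeta$, and let $T'_\zeta$ be the first time after $T_\zeta$ at which $B$ equals $X'_\zeta$. From time $T'_\zeta$, repeat the construction with the shifted Brownian motion and new uniform variables, and so on. This defines a time change $T'$. The process $B_{T'}$ is a concatenation of independent copies of $(X'_t,t\le\zeta)$, so it has the law of $X'$.
\end{proof}

\subsection{Composing infinitely many barriers}

\begin{proof}[Proof of Lemma~\ref{lemma:stakes}]
Start from $\mu_0=0$, $T^0_t=t$ and $\epsilon_0=1$. Suppose that $T^{k-1}_0=0$, that $B_{T^{k-1}}$ has the law of $Y^{\mu_{k-1}}$, and that $\mu_{k-1}$ is finite and carried by $(0,1-2^{1-k}]$. First choose $0<\epsilon_k\le\epsilon_{k-1}/2$ such that
\[
\p\big(T^{k-1}_{2\epsilon_k}>2^{-k}\big)\le2^{-k}.
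\]
Then apply Proposition~\ref{prop:barrier} to $B_{T^{k-1}}$, with $\rho=1$ and new exponential variables. Take the width $\theta_k\le b_k\wedge2^{-k}$ so small that the resulting $\kappa_k$ and $S^k$ satisfy
\[
\int_{z>\theta_k}z\,\kappa_k(dz)\le2^{-k},\qquad\p\big(S^k_k-k>\epsilon_k\big)\le2^{-k}.
\]
Set $\mu_k=\mu_{k-1}+\kappa_k$ and $T^k=T^{k-1}\circ S^k$. By \eqref{kappa}, $\mu_k$ is carried by $(0,1-2^{-k}]$, so the induction continues.

Let $\mu=\sum_k\kappa_k$. By \eqref{mass}, $\int z\,\mu(dz)=\infty$. We also have
\[
\int z^2\mu(dz)\le\sum_k(\theta_k+2^{-k})<\infty,\qquad\int_{z>b_k}z\,\mu(dz)\le k-1+\sum_{j\ge k}2^{-j}\le k.
\]

The function $S^k_t-t$ is non-negative and non-decreasing in $t$. In particular, $T^k_t$ increases with $k$ to a stopping time $T^\infty_t$. By the Borel--Cantelli lemma, almost surely, for all large $k$ we have $T^{k-1}_{2\epsilon_k}\le2^{-k}$, and $S^k_t\le t+\epsilon_k$ for $t\le k$. Since $\sum_{j\ge k}\epsilon_j\le2\epsilon_k\le1$, it follows that, for all large $k$,
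\[
T^\infty_t\le T^{k-1}_{t+2\epsilon_k}\qquad\text{for }t\le k-1.
\]
Hence $T_t=T^\infty_{t+}$ is a time change with $T_0=0$.

As $B$ is continuous and $\psi_{\mu_k}\to\psi_\mu$, the process $B_{T^\infty}$ has the finite-dimensional distributions of $Y^\mu$. Taking right limits, so does $B_T$.
\end{proof}

\subsection{Duration of a gamble}

\begin{proof}[Proof of Lemma~\ref{lemma:hitting}]
Since $|1-\psi_\mu(\xi)|\ge1+\xi^2/2$, the $1$-resolvent of $Y$ has the bounded continuous density
\[
p(x)=\frac1{2\pi}\int\frac{e^{-i\xi x}}{1-\psi_\mu(\xi)}\,d\xi.
\]
In this situation, the hitting time $H$ of $x$ satisfies $\E[e^{-H}]=p(x)/p(0)$, see \cite[Section~II.5]{Bertoin}. In particular $p\le p(0)$, and
\[
p(0)-p(x)\le2p(0)-p(x)-p(-x)\le\frac2\pi\int\frac{1-\cos\xi x}{\xi^2}\,d\xi=2|x|.
\]
As $H\wedge1\le2(1-e^{-H})$, this proves (i) with $C_\mu=4/p(0)$.

For (ii), let $\tau$ be the first time at which $y+Y\notin(0,x)$, so that $\tau=0$ if $y\ge x$. Let $O=(y+Y_\tau-x)^+$ be the overshoot, and set $w=\E[O]/y$. Since $Y$ has no negative jumps, $y+Y_\tau$ is either $0$ or at least $x$. In the second case the path hits $x$ before $0$. The stopped process is bounded, so optional stopping gives
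\[
y=x\,\p(\Delta=x)+\E[O].
\]
This is the first formula, and it shows that $w\le1$. The strong Markov property and (i) give
\[
\E[H\wedge1]\le\E[\tau]+C_\mu\E[O].
\]

It remains to bound $\E[\tau]$ and $\E[O]$ when $y<x$. For an interval $J\subset[0,x]$, consider $\phi(r)=2\int_J(r\wedge v)\,dv$ for $r\ge0$. This function is concave and $C^1$, with $\phi''=-2\,\mathbf 1_J$ almost everywhere and $0\le\phi(r)\le2|J|r$. By concavity, the jump terms in It\^o's formula are non-positive. Hence
\[
\phi(y+Y_{u\wedge\tau})+\int_0^{u\wedge\tau}\mathbf 1_J(y+Y_v)\,dv
\]
is a non-negative supermartingale, and the expected time spent in $J$ before $\tau$ is at most $2|J|y$.

Taking $J=[0,x]$ gives $\E[\tau]\le2xy$. A jump of size $z$ can only overshoot from $J=[(x-z)^+,x]$, and it then overshoots by at most $z$. The compensation formula therefore gives
\[
\E[O]\le2y\int(z\wedge x)\,z\,\mu(dz),
\]
which is the last assertion.
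\end{proof}

\begin{thebibliography}{99}

\bibitem{Bertoin} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{CL} G. Ceillier and C. Leuridan. Filtrations at the threshold of standardness. \emph{Probab. Theory Related Fields} 158, 2014. arXiv:1208.0110.

\bibitem{ES99} M. \'Emery and W. Schachermayer. Brownian filtrations are not stable under equivalent time-changes. \emph{S\'eminaire de Probabilit\'es} XXXIII, 267--276, 1999.

\bibitem{ES01} M. \'Emery and W. Schachermayer. On Vershik's standardness criterion and Tsirelson's notion of cosiness. \emph{S\'eminaire de Probabilit\'es} XXXV, 265--305, 2001.

\bibitem{FFG} R. Fern\'andez, P. A. Ferrari and N. L. Garcia. Loss network representation of Peierls contours. \emph{Ann. Probab.} 29, 2001.

\bibitem{Forien} R. Forien. Gene flow across geographical barriers -- scaling limits of random walks with obstacles. arXiv:1711.02589, 2017.

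\bibitem{HW} J. M. Harrison and R. J. Williams. On the quasireversibility of a multiclass Brownian service station. \emph{Ann. Probab.} 18, 1990.

\bibitem{IW} N. Ikeda and S. Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}, second edition. North-Holland, 1989.

\bibitem{Monroe72} I. Monroe. On embedding right continuous martingales in Brownian motion. \emph{Ann. Math. Statist.} 43, 1293--1311, 1972.

\bibitem{Monroe78} I. Monroe. Processes that can be embedded in Brownian motion. \emph{Ann. Probab.} 6, 42--56, 1978.

\bibitem{Nakao} S. Nakao. On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations. \emph{Osaka J. Math.} 9, 513--518, 1972.

\bibitem{Obloj} J. Ob\l\'oj. The Skorokhod embedding problem and its offspring. \emph{Probab. Surveys} 1, 2004. arXiv:math/0401114.

\bibitem{OY} N. O'Connell and M. Yor. Brownian analogues of Burke's theorem. \emph{Stochastic Process. Appl.} 96, 285--304, 2001.

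\bibitem{Tsirelson} B. Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.} 7, 1096--1142, 1997.

\bibitem{VW} M. Vidmar and J. Warren. Can L\'evy processes be embedded into Brownian motion without extra randomness? arXiv:2612.33180, 2026.

\bibitem{Warren} J. Warren. Branching processes, the Ray--Knight theorem, and sticky Brownian motion. \emph{S\'eminaire de Probabilit\'es} XXXI, 1--15, 1997.

\end{thebibliography}

\end{document}
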